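\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks[4]

\begin{document}

\title[Inverse elastic scattering: a short proof]{A Short Proof of Uniqueness in Inverse Elastic Scattering for a Random Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time-harmonic elastic waves in the plane, scattered by a microlocally isotropic Gaussian potential of order $-m$. For $\frac53<m\le2$, J.~Li, P.~Li and X.~Wang showed that the frequency average of the backscattered intensity of one realization determines the principal symbol of the covariance operator. We give a short and self-contained proof, which works for all $1<m\le2$ and for any open measurement set outside the scatterer. The first Born term is computed by observing that cylindrical waves are approximate eigenfunctions of the Laplacian. The second is bounded by one integration by parts along the dilations centered at the source. The remaining terms are bounded in a frequency-dependent energy norm.
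\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

An elastic medium with a complicated microstructure is naturally modeled by a random field, and the quantities to be identified are then statistical. An experiment, however, usually has access to one sample of the medium. It is therefore of interest to know which statistics can be read from the waves scattered by a single realization.

We study this question for the Navier equation with a point source,
\begin{equation}\label{navier}
\Delta^*\bm u+\omega^2\bm u-\rho\bm u=-\delta_y\bm a\quad\text{in }\R^2,\qquad \Delta^*:=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot .
\end{equation}
Here $\mu>0$, $\lambda+2\mu>0$, $\omega$ is the frequency, and $\bm a\in\R^2$ is a unit vector. The hypothesis on the potential is the following.

\begin{assumption}\label{as}
The potential $\rho$ is a real, centered, generalized Gaussian random field, almost surely supported in a bounded domain $D$. Its covariance operator is a classical pseudo-differential operator with principal symbol $\phi(z)|\xi|^{-m}$, where $1<m\le2$ and $0\le\phi\in C_0^\infty(D)$.
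\end{assumption}

Put $c_{\rm p}=(\lambda+2\mu)^{-1/2}$ and $c_{\rm s}=\mu^{-1/2}$. The indices $\alpha,\beta,\gamma$ always range over $\{{\rm p},{\rm s}\}$. The outgoing Green tensor, which solves $(\Delta^*+\omega^2)\bm G_\omega=-\delta_0\bm I$, is
\begin{equation}\label{green}
\bm G_\omega=c_{\rm s}^2\Phi_{\rm s}\bm I+\omega^{-2}\nabla\nabla^\top(\Phi_{\rm s}-\Phi_{\rm p}),\qquad
\Phi_\alpha(z)=\frac{\ii}4H_0^{(1)}(c_\alpha\omega|z|).
\end{equation}
For $y\notin\overline D$, the scattered field is $\bm u^s=\bm u-\bm G_\omega(\cdot-y)\bm a$. Outside $\overline D$ it has the compressional part $\bm u^s_{\rm p}=-(c_{\rm p}\omega)^{-2}\nabla\nabla\cdot\bm u^s$ and the shear part $\bm u^s_{\rm s}=\bm u^s-\bm u^s_{\rm p}$. On these we impose the Kupradze--Sommerfeld condition
\begin{equation}\label{rad}
\partial_r\bm u^s_\alpha-\ii c_\alpha\omega\bm u^s_\alpha=o(r^{-1/2}),\qquad r=|z|\to\infty .
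\end{equation}
We write $\bm u^s(x,\omega,\bm a)$ for the scattered field at $x$ when the source is also at $x$.

Recovery of $\phi$ from one realization goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, who treated the planar Schr\"odinger equation with point sources. Far-field data were considered in \cite{CHL,LLM}, and random elastic sources in \cite{LHL,LL}. The result for \eqref{navier} is due to Li, Li and Wang \cite{LLW}. Later work deals with far-field data for elastic and polyharmonic waves \cite{LLW3,LLWY}, with biharmonic waves \cite{LWb}, and with stability \cite{WXZ}. Our purpose is to give a simpler proof of the main theorem of \cite{LLW}, in the following form.

\begin{theorem}\label{main}
Let $\rho$ satisfy Assumption \ref{as}, and let $\bm a_1,\bm a_2$ be an orthonormal basis of $\R^2$. For every $x\in\R^2\setminus\overline D$, almost surely,
\begin{equation}\label{limit}
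\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\omega^{m+2}\sum_{j=1}^2|\bm u^s(x,\omega,\bm a_j)|^2d\omega
=\frac{c_{\rm s}^{6-m}+c_{\rm p}^{6-m}}{2^{m+6}\pi^2}\int_{\R^2}\frac{\phi(\zeta)}{|x-\zeta|^2}d\zeta .
\end{equation}
The values of the right-hand side on any nonempty open set $U\subset\R^2\setminus\overline D$ determine $\phi$.
\end{theorem}

This contains \cite[Theorem 1.1]{LLW}, where $m>\frac53$ and $U$ is a bounded convex Lipschitz domain at a positive distance from $D$. We denote the right-hand side of \eqref{limit} by $\mathcal I(x)$.

As in \cite{LPS,LLW}, we write $\bm u^s=\bm u_1+\bm u_2+\bm b$, where $\bm u_1,\bm u_2$ are the first two Born terms. The simplification lies in the treatment of each of the three pieces.

For $\bm u_1$, the proof in \cite{LLW} follows a conormal distribution through several changes of coordinates. We use instead that the Fourier transform of a localized wave $e^{\ii k|z-x|}$ is concentrated near $|\xi|=k$. On such a wave the covariance operator acts, to leading order, as multiplication by $k^{-m}\phi$.

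The term $\bm u_2$ is the main difficulty in \cite{LPS,LLW}. There the three Green functions are replaced one at a time by their asymptotics, and the resulting integral is studied through the coarea formula and singular integrals over the level surfaces of its phase. The radial derivative of the phase serves to show that these surfaces are regular. We simply integrate by parts once in the radial direction. Dilations about $x$ preserve the diagonal, so this does not worsen the singularity of the middle Green tensor. We obtain a bound for the exact kernel in a negative Sobolev norm, and Wick's formula turns it into a bound for $\E|\bm u_2|^2$ at each frequency.

For $\bm b$ we use frequency-dependent Sobolev norms, as is done for the Schr\"odinger equation in \cite{CHL}. In the energy norm a potential of regularity $-s$ costs a factor $\omega^s$, compared with $\omega^{2s}$ in \cite{LLW}. This accounts for the range $m>1$ in the estimate of $\bm b$.

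Only textbook results are used without proof. Section \ref{sec2} contains three estimates for $\rho$. Section \ref{sec3} solves the direct problem for all $\omega\ge1$, so that the integral in \eqref{limit} is defined and finite. The remainder $\bm b$ is estimated in Section \ref{sec4}, and the proof of Theorem \ref{main} is completed in Section \ref{sec5}. Section \ref{sec6} contains closing remarks.

\section{Generalized Gaussian random fields}\label{sec2}

The pairing $\la\cdot,\cdot\ra$ is bilinear, $\hat v(\xi)=\int e^{-\ii z\cdot\xi}v(z)dz$, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. We let $\mathcal J^t$ be the Fourier multiplier with symbol $\la\xi\ra^t$. Function spaces are over $\R^2$ unless indicated, and matrices carry the Frobenius norm. Constants implied by $\lesssim$ and $O(\cdot)$ are deterministic and independent of $\omega\ge1$, except in Section \ref{sec:wp}, where the frequency and the realization are fixed.

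The covariance operator is defined by $\la Q_\rho\psi,\psi'\ra=\E[\la\rho,\psi\ra\la\rho,\psi'\ra]$. Its kernel is symmetric and supported in $\overline D\times\overline D$. By Assumption \ref{as}, it has the form
\begin{equation}\label{symbol}
\mathcal K_\rho(z,z')=\frac1{(2\pi)^2}\int e^{\ii(z-z')\cdot\xi}\sigma(z,\xi)d\xi,\qquad \sigma-\phi\la\xi\ra^{-m}\in S^{-m-1}_{1,0},
\end{equation}
with $\sigma(z,\cdot)=0$ for $z\notin\overline D$. An operator with symbol in $S^l_{1,0}$ is bounded from $H^t$ to $H^{t-l}$ \cite[Theorem 18.1.13]{Ho}. Hence
\begin{equation}\label{Q}
Q_\rho:H^{-m/2}\to H^{m/2}\quad\text{and}\quad Q_\rho-\phi\mathcal J^{-m}:H^{-m-1}\to L^2\quad\text{are bounded}.
\end{equation}
In particular, $\E|\la\rho,\psi\ra|^2\lesssim\|\psi\|_{H^{-m/2}}^2$. We also use Wick's formula \cite{Ja} for centered, jointly Gaussian, real or complex variables:
\begin{equation}\label{wick}
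\E[Y_1Y_2Y_3Y_4]=\E[Y_1Y_2]\E[Y_3Y_4]+\E[Y_1Y_3]\E[Y_2Y_4]+\E[Y_1Y_4]\E[Y_2Y_3].
\end{equation}

Since $m>1$, we can fix a number $s$ with
\begin{equation}\label{s}
1-\frac m2<s<\frac{4-m}6 .
\end{equation}
Note that $0<s<\frac12$. For a test function $\psi$, put $\psi_j(z)=4^j\psi(2^jz)$. Fix an even function $0\le\eta\in C_0^\infty$ with integral one, and let $\rho_j=\rho*\eta_j$. The first lemma is a convenient form of the known regularity of $\rho$ (cf.\ \cite{LPS,CHL}).

\begin{lemma}\label{lm:split}
Almost surely there are a number $M<\infty$ and vector fields $\bm F_j$ such that
\[
\rho=\rho_j+\dv\bm F_j,\qquad \|\rho_j\|_{L^\infty}+2^j\|\bm F_j\|_{L^\infty}\le M2^{js},\qquad j\ge0 .
\]
\end{lemma}

\begin{proof}
Choose $s'>1-\frac m2$ and $2<q<\infty$ with $s'+\frac2q<s$. For real $\psi\in C_0^\infty$, the Gaussian variable $\rho*\psi_j(z)$ vanishes for $z$ outside a fixed bounded set, and
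\[
\E|\rho*\psi_j(z)|^2\lesssim\int|\xi|^{2s'-2}|\hat\psi(2^{-j}\xi)|^2d\xi\lesssim2^{2js'} .
\]
Thus $\E\|\rho*\psi_j\|_{L^q}\lesssim2^{js'}$. Apply this to $\psi$ and $\nabla\psi$, and use the rescaled Sobolev inequality $\|v\|_{L^\infty}\lesssim2^{2j/q}(\|v\|_{L^q}+2^{-j}\|\nabla v\|_{L^q})$. It follows that $\sum_j2^{-js}\|\rho*\psi_j\|_{L^\infty}$ has finite expectation, so it is almost surely finite.

The field $\bm\theta(z)=\int_1^2tz\,\eta(tz)dt$ is smooth and compactly supported, and $\dv\bm\theta=\eta_1-\eta_0$. Hence $\rho_{l+1}-\rho_l=2^{-l}\dv(\rho*\bm\theta_l)$, and we take $\bm F_j=\sum_{l\ge j}2^{-l}\rho*\bm\theta_l$.
\end{proof}

The next lemma is needed only for the direct problem.

\begin{lemma}\label{lm:mod}
Almost surely, $\rho\in H^{-1/2}$ and $\liminf_{n\to\infty}\|e^{\ii nz_2}\rho\|_{H^{-1/2}}=0$.
\end{lemma}

\begin{proof}
If $\psi\in C_0^\infty$ equals one near $\overline D$, then $\E|\hat\rho(\xi)|^2\lesssim\|e^{-\ii z\cdot\xi}\psi\|^2_{H^{-m/2}}\lesssim\la\xi\ra^{-m}$. Therefore
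\[
\E\|e^{\ii nz_2}\rho\|_{H^{-1/2}}^2\lesssim\int\la\xi+(0,n)\ra^{-1}\la\xi\ra^{-m}d\xi .
\]
For $\frac2m<q<2$, this is the convolution of an $L^{q'}$ function with an $L^q$ function. It is thus finite for every $n$ and tends to zero. Fatou's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lm:quad}
Let $0\le t<m-1$. Uniformly in $j$ and $K\in L^2(\R^4)$,
\[
\E\Big|\iint K(z,z')\rho_j(z)\rho_j(z')dzdz'\Big|^2\lesssim\|K\|_{H^{-t}(\R^4)}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is real and symmetric. Let $Q_j$ be the covariance operator of $\rho_j$, whose kernel is $\mathcal K_j=\mathcal K_\rho*(\eta_j\otimes\eta_j)$. By \eqref{wick}, the left-hand side equals
\[
\la\mathcal K_j,K\ra^2+2\la(Q_j\otimes Q_j)K,K\ra .
\]
Plancherel's theorem and \eqref{symbol} give $\int\|\mathcal K_\rho(z,\cdot)\|_{H^t}^2dz\lesssim\int\la\xi\ra^{2t-2m}d\xi<\infty$. By symmetry $\mathcal K_\rho\in H^t(\R^4)$. Since $|\hat\eta|\le1$, the $\mathcal K_j$ are bounded in $H^t(\R^4)$, which settles the first term.

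By \eqref{Q}, the operators $\mathcal J^{m/2}Q_j\mathcal J^{m/2}$ are uniformly bounded on $L^2$. Using this in each variable, we bound the second term by a constant times $\iint\la\xi\ra^{-m}\la\xi'\ra^{-m}|\hat K|^2d\xi d\xi'$. This suffices, because $\la\xi\ra\la\xi'\ra\ge\la(\xi,\xi')\ra$ and $2t\le m$.
\end{proof}

\section{The direct scattering problem}\label{sec3}

By a translation we place the source at the origin, so that $0\notin\overline D$.

\subsection{The Green tensor}

Let $\hat z=z/|z|$, $\bm P_{\rm p}(z)=\hat z\hat z^\top$ and $\bm P_{\rm s}=\bm I-\bm P_{\rm p}$. The following representation is exact and holds up to the singularity.

\begin{lemma}\label{lm:G}
For $z\ne0$ we have $\bm G_\omega(z)=\omega^{-1/2}\sum_\alpha e^{\ii c_\alpha\omega|z|}\bm A_\alpha(z,\omega)$, where
\begin{gather}
|\partial_z^\nu\bm A_\alpha(z,\omega)|\le C_\nu|z|^{-\frac12-|\nu|}\quad\text{for every multi-index }\nu,\label{A1}\\
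\bm A_\alpha(z,\omega)=\frac{e^{\ii\pi/4}c_\alpha^{3/2}}{\sqrt{8\pi|z|}}\bm P_\alpha(z)+O\big(\omega^{-1}|z|^{-\frac32}\big).\label{A2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\bm G_\omega(z)=\bm G_1(\omega z)$, it is enough to treat $\omega=1$ and set $\bm A_\alpha(z,\omega)=\omega^{1/2}\bm A_\alpha(\omega z,1)$. We use the standard expansions of $H_0^{(1)}$ \cite[Chapter 9]{AS}.

For $|z|\ge1$ we have $\Phi_\alpha=e^{\ii c_\alpha|z|}h_\alpha$, where $|\partial^\nu h_\alpha|\le C_\nu|z|^{-1/2-|\nu|}$ and $h_\alpha=e^{\ii\pi/4}(8\pi c_\alpha|z|)^{-1/2}+O(|z|^{-3/2})$. The leading part of $\nabla\nabla^\top\Phi_\alpha$ is $-c_\alpha^2\Phi_\alpha\bm P_{\rm p}$, so \eqref{green} gives the claim in this region.

For $|z|\le2$, the function $\Phi_\alpha+\frac1{2\pi}J_0(c_\alpha|z|)\log|z|$ is smooth, and $J_0(c_{\rm s}|z|)-J_0(c_{\rm p}|z|)$ is $|z|^2$ times a smooth function. Hence $|\partial^\nu\bm G_1|\le C_\nu|z|^{-|\nu|}(1+|\log|z||)$, and we may take $\bm A_{\rm s}=e^{-\ii c_{\rm s}|z|}\bm G_1$ and $\bm A_{\rm p}=0$. A partition of unity joins the two choices.
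\end{proof}

\subsection{The Lippmann--Schwinger integral equation}

Let $B\supset\overline D$ be an open disk centered at the origin. Fix real cutoffs $\chi\in C_0^\infty(B\setminus\{0\})$ and $\vartheta\in C_0^\infty(\R^2)$, with $\chi=1$ near $\overline D$ and $\vartheta=1$ on $2B$. Define
\[
\bm g_\omega=\chi\bm G_\omega,\qquad H_\omega\bm f=(\vartheta\bm G_\omega)*\bm f,\qquad
\|\bm v\|_{\pm1,\omega}=\|(I-\omega^{-2}\Delta)^{\pm1/2}\bm v\|_{L^2}.
\]
These two norms are dual to each other. If $\bm f$ is supported in $\overline D$, then $H_\omega\bm f=\bm G_\omega*\bm f$ in $B$. Lemma \ref{lm:G} gives
\begin{equation}\label{g}
\|\bm g_\omega\|_{1,\omega}\lesssim\omega^{-1/2}.
\end{equation}

\begin{lemma}\label{lm:rho}
Almost surely, multiplication by $\rho$ extends to a compact operator $H^1\to H^{-1}$, which is the norm limit of the multiplications by $\rho_j$. Moreover, $\|\rho\bm v\|_{-1,\omega}\lesssim M\omega^s\|\bm v\|_{1,\omega}$.
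\end{lemma}

\begin{proof}
For test fields $\bm v,\bm w$, the product rule gives
\[
|\la(\rho-\rho_j)\bm v,\bm w\ra|=\Big|\int\bm F_j\cdot\nabla(\bm v\cdot\bm w)dz\Big|\le2\omega\|\bm F_j\|_{L^\infty}\|\bm v\|_{1,\omega}\|\bm w\|_{1,\omega}.
\]
By Lemma \ref{lm:split}, this proves the convergence, and also the estimate if we choose $2^j\le\omega<2^{j+1}$. Compactness follows because $\rho_j\in C_0^\infty$.
\end{proof}

The next estimate is a local elastic version of Agmon's resolvent bound \cite{Ag}.

\begin{lemma}\label{lm:H}
We have $\|H_\omega\bm f\|_{1,\omega}\lesssim\omega^{-1}\|\bm f\|_{-1,\omega}$.
\end{lemma}

\begin{proof}
Let $\bm R$ be the Fourier transform of $\vartheta\bm G_\omega$. We must show that $(1+\omega^{-2}|\xi|^2)|\bm R(\xi)|\lesssim\omega^{-1}$. Use polar coordinates $z=r\theta$. By \eqref{A1}, the function $r\mapsto r\vartheta(r\theta)\bm A_\alpha(r\theta,\omega)$ vanishes at $0$, and its derivative is bounded in $L^1(0,\infty)$. An integration by parts in $r$ gives
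\[
|\bm R(\xi)|\lesssim\omega^{-1/2}\sum_\alpha\int_{\mathbb S^1}\frac{d\theta}{1+|c_\alpha\omega-\xi\cdot\theta|}.
\]
For $k,t>0$, the set $\{\theta:|k-\xi\cdot\theta|\le t\}$ has measure $O(\sqrt{t/k})$. This is trivial for $t\ge k/2$. For $t<k/2$, the set is empty unless $|\xi|\ge k/2$, and then the cosine of the angle between $\theta$ and $\xi$ lies in an interval of length at most $4t/k$. Integrating this bound against $(1+t)^{-2}dt$, we see that each angular integral is $O(\omega^{-1/2})$. Hence $|\bm R|\lesssim\omega^{-1}$.

Next, $(\Delta^*+\omega^2)(\vartheta\bm G_\omega)=-\delta_0\bm I+[\Delta^*,\vartheta]\bm G_\omega$, and the last term is $O(\omega^{1/2})$ in $L^1$ by Lemma \ref{lm:G}. The symbol of $-\Delta^*$ has the eigenvalues $\mu|\xi|^2$ and $(\lambda+2\mu)|\xi|^2$. Therefore $|\xi|^2|\bm R|\lesssim\omega^2|\bm R|+\omega^{1/2}\lesssim\omega$.
\end{proof}

We seek $\bm u^s\in H^1_{loc}$, so that $\bm f=\rho\bm u:=\rho(\chi\bm u)$ belongs to $H^{-1}$. For a compactly supported $\bm f$, the only solution of $(\Delta^*+\omega^2)\bm u^s=\bm f$ satisfying \eqref{rad} is $-\bm G_\omega*\bm f$, since entire radiating solutions of the Helmholtz equation vanish \cite{CK}. Thus \eqref{navier} and \eqref{rad} are equivalent to $\bm u^s=-\bm G_\omega*\bm f$ together with
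\begin{equation}\label{LS}
(I+T_\omega)\bm f=\rho\bm g_\omega\bm a\quad\text{in }H^{-1},\qquad T_\omega:=\rho H_\omega .
\end{equation}
Here we used that every solution of \eqref{LS} is supported in $\overline D$. Since $\bm G_\omega$ is even,
\begin{equation}\label{data}
\bm u^s(0,\omega,\bm a)=-\la\bm g_\omega,\bm f\ra:=-\int\bm g_\omega(z)\bm f(z)dz,
\end{equation}
where the integral denotes the duality between $H^1$ and $H^{-1}$.

\subsection{Well-posedness}\label{sec:wp}

In \cite{LLW} the direct problem is solved in spaces $W^{\gamma,q}_{loc}\supset H^1_{loc}$, so the field constructed below is the one considered there. That proof quotes a unique continuation theorem from \cite{LW}. In the plane a short argument is available, based on the classical complex form of the Navier equation (see \cite{Es} for earlier work on unique continuation in planar elasticity). The use of a pair of conjugate exponential weights comes from \cite{BU,Bu}, and the idea of gaining smallness on average comes from \cite{HT}.

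Fix a realization for which Lemmas \ref{lm:split} and \ref{lm:mod} hold.

\begin{lemma}\label{lm:ucp}
If $\bm v\in H^1$ is supported in $\overline B$ and $(\Delta^*+\omega^2)\bm v=\rho\bm v$, then $\bm v=0$.
\end{lemma}

\begin{proof}
Let $\partial_\pm=\partial_1\pm\ii\partial_2$. We need two inequalities. First, if $h\in L^2$ is supported in $\overline B$ and $d$ is a fixed vector longer than the diameter of $B$, then
\begin{equation}\label{poinc}
2\|h\|_{L^2}^2=\|h(\cdot+d)-h\|_{L^2}^2\lesssim\int\frac{|\xi|^2}{\la\xi\ra^2}|\hat h|^2d\xi\lesssim\|\partial_\pm h\|_{H^{-1}}^2 .
\end{equation}
Second, the product of two $H^1$ functions lies in $W^{1,4/3}\subset H^{1/2}$, by the H\"older and Sobolev inequalities. By duality,
\begin{equation}\label{prod}
\|Vw\|_{H^{-1}}\lesssim\|V\|_{H^{-1/2}}\|w\|_{H^1}.
\end{equation}

As $\rho$ is real, we may take $\bm v$ real. With $\curl\bm v=\partial_1v_2-\partial_2v_1$, put
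\[
w=v_1+\ii v_2,\qquad h=(\lambda+2\mu)\dv\bm v+\ii\mu\curl\bm v,\qquad V=\rho-\omega^2\vartheta .
\]
The equation becomes $\partial_+h=Vw$. Also $\partial_-w=\dv\bm v+\ii\curl\bm v$, so $|\partial_-w|\lesssim|h|$ pointwise. Hence the functions $w_n=e^{n(z_1-\ii z_2)/2}w$ and $h_n=e^{n(z_1+\ii z_2)/2}h$ satisfy
\[
|\partial_-w_n|\lesssim|h_n|,\qquad\partial_+h_n=e^{\ii nz_2}Vw_n .
\]
Since $\|\nabla w_n\|_{L^2}=\|\partial_-w_n\|_{L^2}$, we obtain from \eqref{poinc} and \eqref{prod} that
\[
\|w_n\|_{H^1}\lesssim\|\partial_-w_n\|_{L^2}\lesssim\|h_n\|_{L^2}\lesssim\|e^{\ii nz_2}V\|_{H^{-1/2}}\|w_n\|_{H^1},
\]
uniformly in $n$. Now $\|e^{\ii nz_2}\vartheta\|_{H^{-1/2}}\to0$, so Lemma \ref{lm:mod} forces $w_n=0$ for some $n$.
\end{proof}

\begin{theorem}\label{thm:wp}
Almost surely, $I+T_\omega$ is invertible on $H^{-1}$ for every $\omega\ge1$, and both $T_\omega$ and $(I+T_\omega)^{-1}$ are norm continuous in $\omega$. In particular, \eqref{navier} and \eqref{rad} have a unique solution with $\bm u^s\in H^1_{loc}$, and $\bm u^s(0,\omega,\bm a)$ is continuous in $\omega$.
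\end{theorem}

\begin{proof}
The operator $T_\omega$ is compact by Lemmas \ref{lm:rho} and \ref{lm:H}, so invertibility follows from injectivity. Let $(I+T_\omega)\bm f=0$ and $\bm v=-\bm G_\omega*\bm f$. Then $\bm v\in H^1_{loc}$ and $(\Delta^*+\omega^2)\bm v=\bm f=\rho\bm v$. As $r=|z|\to\infty$, Lemma \ref{lm:G} gives the usual far-field expansion
\[
\partial^\nu\bm v=r^{-1/2}\sum_\alpha(\ii c_\alpha\omega\hat z)^\nu e^{\ii c_\alpha\omega r}\bm v_\alpha^\infty(\hat z)+O(r^{-3/2}),\qquad|\nu|\le1,
\]
with $\bm P_\alpha\bm v_\alpha^\infty=\bm v_\alpha^\infty$. Since $\la\rho\bm v,\overline{\bm v}\ra$ is real, Green's formula yields
\[
0=\operatorname{Im}\int_{|z|=r}\big(\mu\partial_r\bm v+(\lambda+\mu)(\dv\bm v)\hat z\big)\cdot\overline{\bm v}\,ds
\longrightarrow\sum_\alpha\frac\omega{c_\alpha}\|\bm v_\alpha^\infty\|_{L^2(\mathbb S^1)}^2 .
\]
Thus $\dv\bm v$ and $\curl\bm v$ are $O(r^{-3/2})$. They solve Helmholtz equations outside $\overline B$, so they vanish there by Rellich's lemma \cite{CK}. So does $\bm v=-\omega^{-2}\Delta^*\bm v$. Lemma \ref{lm:ucp} gives $\bm v=0$, and hence $\bm f=0$.

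By dominated convergence, $\omega\mapsto\vartheta\bm G_\omega$ is continuous in $L^1$. Hence each $\rho_jH_\omega$ is norm continuous on $H^{-1}$. These operators converge to $T_\omega$ locally uniformly in $\omega$, by Lemmas \ref{lm:rho} and \ref{lm:H}. So $T_\omega$ and $(I+T_\omega)^{-1}$ are continuous. Finally, $\omega\mapsto\bm g_\omega$ is continuous in $H^1$, and \eqref{data} gives the last assertion.
\end{proof}

\section{The Born series}\label{sec4}

Insert the identity $(I+T_\omega)^{-1}=I-T_\omega+T_\omega^2(I+T_\omega)^{-1}$ into \eqref{LS} and \eqref{data}. For every $\omega\ge1$, this gives $\bm u^s(0,\omega,\bm a)=\bm u_1+\bm u_2+\bm b$, where
\begin{equation}\label{born}
\begin{gathered}
\bm u_1(\omega,\bm a)=-\la\rho,\bm g_\omega^2\ra\bm a,\qquad
\bm u_2(\omega,\bm a)=\la\bm g_\omega,\rho H_\omega(\rho\bm g_\omega\bm a)\ra,\\
\bm b(\omega,\bm a)=-\la\bm g_\omega,T_\omega^2(I+T_\omega)^{-1}(\rho\bm g_\omega\bm a)\ra .
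\end{gathered}
\end{equation}
By Theorem \ref{thm:wp}, all three terms are almost surely continuous in $\omega$.

\begin{theorem}\label{thm:b}
Almost surely, $\displaystyle\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\omega^{m+2}|\bm b(\omega,\bm a)|^2d\omega=0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lm:rho} and \ref{lm:H}, the norm of $T_\omega$ with respect to $\|\cdot\|_{-1,\omega}$ is $O(M\omega^{s-1})$. For large $\omega$ it is at most $\frac12$, and then \eqref{g} gives
\[
|\bm b|\lesssim\omega^{-1/2}\,(M\omega^{s-1})^2\,M\omega^s\,\omega^{-1/2}=M^3\omega^{3s-3}.
\]
By \eqref{s} we have $m-4+6s<0$. So the continuous function $\omega^{m+2}|\bm b|^2$ tends to zero, and so do its averages.
\end{proof}

\section{The inverse scattering problem}\label{sec5}

We keep the point $x$ at the origin and examine the first two terms in \eqref{born}.

\subsection{The analysis of $\bm u_1$}

\begin{theorem}\label{thm:u1}
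Almost surely, $\displaystyle\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\omega^{m+2}\sum_{j=1}^2|\bm u_1(\omega,\bm a_j)|^2d\omega=\mathcal I(0)$.
\end{theorem}

The proof rests on the leading term in the classical expansion of a pseudo-differential operator on an oscillating function \cite{Ho65}. For an isotropic principal symbol it can be obtained directly.

\begin{lemma}\label{lm:cov}
Let $\psi,\psi'$ range over a bounded set of smooth functions supported in $\supp\chi$, and let $k_0>0$. Uniformly for $k\ge k_0$ and $k'\in\R$,
\[
\E\big[\la\rho,e^{\ii k|z|}\psi\ra\la\rho,e^{\ii k'|z|}\psi'\ra\big]=k^{-m}\int e^{\ii(k+k')|z|}\phi\psi\psi'dz+O(k^{-m-1}),
\]
and the integral is $O((1+|k+k'|)^{-1})$.
\end{lemma}

\begin{proof}
Let $v=e^{\ii k|z|}\psi$. The function
\[
k^{-1}(\Delta+k^2)v=e^{\ii k|z|}\big(2\ii\partial_r\psi+\ii|z|^{-1}\psi+k^{-1}\Delta\psi\big)
\]
has the same form as $v$. Applying this three times, and using $\big||\xi|-k\big|\le k^{-1}\big||\xi|^2-k^2\big|$, we see that $(1+||\xi|-k|)^3\hat v$ is bounded in $L^2$. On the other hand,
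\[
|\la\xi\ra^{-m}-k^{-m}|+\la\xi\ra^{-m-1}\lesssim k^{-m-1}\big(1+\big||\xi|-k\big|\big)^3 .
\]
For $|\xi|\ge k/2$ this follows from the mean value theorem. For $|\xi|<k/2$ the left side is bounded and the right side is at least $k^{2-m}/8$. Together with \eqref{Q}, these facts give
\[
\|Q_\rho v-k^{-m}\phi v\|_{L^2}\lesssim\|(\mathcal J^{-m}-k^{-m})v\|_{L^2}+\|v\|_{H^{-m-1}}\lesssim k^{-m-1}.
\]
Pairing with $e^{\ii k'|z|}\psi'$ proves the formula. The bound for the integral follows from an integration by parts in $r=|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u1}]
The integrand is $|\bm X(\omega)|^2$, where $\bm X$ is the centered Gaussian matrix
\[
\bm X(\omega)=\omega^{1+\frac m2}\la\rho,\bm g_\omega^2\ra=\omega^{\frac m2}\sum_{\alpha,\beta}\big\la\rho,e^{\ii(c_\alpha+c_\beta)\omega|z|}\chi^2\bm A_\alpha\bm A_\beta\big\ra .
\]
We compute $\E|\bm X|^2=\E\tr(\bm X\bm X^*)$ by Lemma \ref{lm:cov} and \eqref{A2}. The trace of $\bm P_\alpha\bm P_\beta\bm P_{\beta'}\bm P_{\alpha'}$ is one if the four indices agree, and zero otherwise. Hence
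\begin{equation}\label{mean}
\E|\bm X(\omega)|^2=\sum_\alpha(2c_\alpha)^{-m}\int\frac{c_\alpha^6\,\phi(z)}{(8\pi|z|)^2}dz+O(\omega^{-1})=\mathcal I(0)+O(\omega^{-1}).
\end{equation}

Let $Y$ be an entry of $\bm X(\omega)$ and $Y'$ an entry of $\bm X(\omega')$. Then
\[
|\E[YY']|+|\E[Y\overline{Y'}]|\lesssim\sum_{c,c'}\frac1{1+|c\omega-c'\omega'|},
\]
where $c,c'\in\{2c_{\rm p},c_{\rm p}+c_{\rm s},2c_{\rm s}\}$. Indeed, by symmetry we may assume $\omega\ge\omega'$, and we apply Lemma \ref{lm:cov} with $k=c\omega$ and $k'=\pm c'\omega'$. The resulting error $O(\omega^{-1})$ is dominated by the right-hand side.

By \eqref{wick}, $\operatorname{Cov}(|Y|^2,|Y'|^2)=|\E[YY']|^2+|\E[Y\overline{Y'}]|^2$. Thus $Z(Q)=\int_1^Q|\bm X|^2d\omega$ satisfies
\[
\operatorname{Var}Z(Q)\lesssim\sum_{c,c'}\int_1^Q\!\!\int_1^Q\frac{d\omega\,d\omega'}{(1+|c\omega-c'\omega'|)^2}\lesssim Q .
\]
We conclude as in the usual proof of the strong law of large numbers. The series $\sum_nn^{-4}|Z(n^2)-\E Z(n^2)|^2$ has finite expectation, so \eqref{mean} gives $Z(n^2)/n^2\to\mathcal I(0)$ almost surely. Since $Z$ is nondecreasing and $(n+1)^2/n^2\to1$, it follows that $Z(Q)/(Q-1)\to\mathcal I(0)$.
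\end{proof}

\subsection{The analysis of $\bm u_2$}

\begin{theorem}\label{thm:u2}
For $0\le t<m-1$ we have $\E|\bm u_2(\omega,\bm a)|^2\lesssim\omega^{-3-2t}$. Consequently, almost surely,
\[
\lim_{Q\to\infty}\frac1{Q-1}\int_1^Q\omega^{m+2}|\bm u_2(\omega,\bm a)|^2d\omega=0 .
\]
\end{theorem}

In view of Lemma \ref{lm:quad}, what is needed is a deterministic bound for the kernel
\[
\bm K_\omega(z,z')=\bm g_\omega(z)\bm G_\omega(z-z')\bm g_\omega(z').
\]

\begin{lemma}\label{lm:K}
For $0\le t\le1$ we have $\|\bm K_\omega\|_{H^{-t}(\R^4)}\lesssim\omega^{-\frac32-t}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:G}, each entry of $\omega^{3/2}\bm K_\omega$ is a sum of eight terms $e^{\ii\omega L}\Psi$, where
\[
L=c_\alpha|z|+c_\beta|z-z'|+c_\gamma|z'|
\]
and $\Psi$ is an entry of $\chi(z)\chi(z')\bm A_\alpha(z,\omega)\bm A_\beta(z-z',\omega)\bm A_\gamma(z',\omega)$. The function $\Psi$ is supported in a fixed compact set, on which $L$ is bounded below by a positive constant.

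Let $\mathcal E=z\cdot\nabla_z+z'\cdot\nabla_{z'}$. By homogeneity, $\mathcal EL=L$. Moreover, $\mathcal E[h(z-z')]=(z-z')\cdot(\nabla h)(z-z')$ for any $h$, so \eqref{A1} gives
\[
|\Psi|+|\mathcal E\Psi|\lesssim|z-z'|^{-1/2}.
\]
The right-hand side is locally square integrable in $\R^4$. In particular, $\|e^{\ii\omega L}\Psi\|_{L^2(\R^4)}\lesssim1$. Off the diagonal we have
\[
\ii\omega\,e^{\ii\omega L}\Psi=\dv_{(z,z')}\Big((z,z')\,\frac{e^{\ii\omega L}\Psi}L\Big)-e^{\ii\omega L}\,\frac{\mathcal E\Psi+3\Psi}L .
\]
This identity also holds in $\mathcal D'(\R^4)$, because the boundary term on $\{|z-z'|=\varepsilon\}$ is $O(\varepsilon^{1/2})$. The field under the divergence and the last term are both bounded in $L^2(\R^4)$. Hence $\|e^{\ii\omega L}\Psi\|_{H^{-1}(\R^4)}\lesssim\omega^{-1}$. This proves the cases $t=0$ and $t=1$. The others follow from H\"older's inequality on the Fourier side.
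\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u2}]
By \eqref{born} and Lemma \ref{lm:rho}, almost surely,
\[
\bm u_2(\omega,\bm a)=\lim_{j\to\infty}\iint\bm K_\omega(z,z')\bm a\,\rho_j(z)\rho_j(z')dzdz' .
\]
Fatou's lemma and Lemmas \ref{lm:quad} and \ref{lm:K} give the moment bound. Now choose $\frac{m-1}2<t<m-1$. Then
\[
\E\int_1^\infty\omega^{m+1}|\bm u_2|^2d\omega\lesssim\int_1^\infty\omega^{m-2-2t}d\omega<\infty,
\]
so $\omega^{m+1}|\bm u_2|^2$ is almost surely integrable. The factor $(\omega/Q)\bm 1_{[1,Q]}(\omega)$ is at most one and tends to zero pointwise. As in \cite{LPS,LLW}, dominated convergence gives the limit.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Translate $x$ to the origin. Formula \eqref{limit} follows from Theorems \ref{thm:b}, \ref{thm:u1} and \ref{thm:u2}, by the triangle inequality in $L^2\big([1,Q],\frac{\omega^{m+2}}{Q-1}d\omega;\mathbb C^4\big)$.

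For the uniqueness we start from the argument of \cite{LPS}. Let $\varphi$ be the difference of two strengths for which $\mathcal I$ is the same on $U$. Since $\Delta|x|^{-2n}=4n^2|x|^{-2n-2}$ for $x\ne0$, repeated application of the Laplacian gives
\[
\int|x-\zeta|^{-2n}\varphi(\zeta)d\zeta=0,\qquad x\in U,\quad n\ge1 .
\]
By the Stone--Weierstrass theorem, the functions $r^{-2n}$, $n\ge1$, span a dense subspace of $C[r_1,r_2]$ whenever $0<r_1<r_2$. Hence $\int e^{-|x-\zeta|^2}\varphi(\zeta)d\zeta=0$ for $x\in U$. This convolution is real analytic on $\R^2$, so it vanishes identically. Taking Fourier transforms, we get $\varphi=0$. \qed

\medskip

Since $\mathcal I$ is continuous on $U$, it is enough to use \eqref{limit} on a countable dense subset of $U$. Thus, outside a single null set, the data of one realization determine $\phi$.

\section{Conclusion}\label{sec6}

We have proved the recovery formula of \cite{LLW}, and the resulting uniqueness of $\phi$, for all $1<m\le2$ and without a convexity condition on the measurement set. The covariance enters only through \eqref{symbol} and the mapping properties \eqref{Q}, and all the estimates of the Green tensor come from Lemma \ref{lm:G}. The condition $m>1$ is used in the choice \eqref{s} of $s$ and in Lemmas \ref{lm:mod} and \ref{lm:quad}. We make no claim about $m\le1$.

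\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, Handbook of Mathematical Functions, Dover, New York, 1965.

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 2 (1975), 151--218.

\bibitem{BU} R. M. Brown and G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, Comm. Partial Differential Equations, 22 (1997), 1009--1027.

\bibitem{Bu} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, J. Inverse Ill-Posed Probl., 16 (2008), 19--33.

\bibitem{CHL} P. Caro, T. Helin, and M. Lassas, Inverse scattering for a random potential, Anal. Appl., 17 (2019), 513--567.

\bibitem{CK} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 3rd ed., Springer, New York, 2013.

\bibitem{Es} L. Escauriaza, Unique continuation for the system of elasticity in the plane, Proc. Amer. Math. Soc., 134 (2006), 2015--2018.

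\bibitem{HT} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, Duke Math. J., 162 (2013), 497--516.

\bibitem{Ho65} L. H\"ormander, Pseudo-differential operators, Comm. Pure Appl. Math., 18 (1965), 501--517.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, Berlin, 1985.

\bibitem{Ja} S. Janson, Gaussian Hilbert Spaces, Cambridge University Press, Cambridge, 1997.

\bibitem{LPS} M. Lassas, L. P\"aiv\"arinta, and E. Saksman, Inverse scattering problem for a two dimensional random potential, Comm. Math. Phys., 279 (2008), 669--703.

\bibitem{LHL} J. Li, T. Helin, and P. Li, Inverse random source problems for time-harmonic acoustic and elastic waves, arXiv:1811.12478.

\bibitem{LL} J. Li and P. Li, Inverse elastic scattering for a random source, SIAM J. Math. Anal., 51 (2019), 4570--4603.

\bibitem{LLW} J. Li, P. Li, and X. Wang, Inverse elastic scattering for a random potential, arXiv:2007.05790.

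\bibitem{LLW3} J. Li, P. Li, and X. Wang, Inverse random potential scattering for elastic waves, arXiv:2102.07062.

\bibitem{LLWY} J. Li, P. Li, X. Wang, and G. Yang, Inverse random potential scattering for the polyharmonic wave equation using far-field patterns, arXiv:2407.15681.

\bibitem{LLM} J. Li, H. Liu, and S. Ma, Determining a random Schr\"odinger operator: both potential and source are random, Comm. Math. Phys., 381 (2021), 527--556.

\bibitem{LW} P. Li and X. Wang, Regularity of distributional solutions to stochastic acoustic and elastic scattering problems, arXiv:2007.13210.

\bibitem{LWb} P. Li and X. Wang, Inverse scattering for the biharmonic wave equation with a random potential, SIAM J. Math. Anal., 56 (2024); arXiv:2210.05900.

\bibitem{WXZ} T. Wang, X. Xu, and Y. Zhao, Stability for the inverse random potential scattering problem, arXiv:2512.21814.

\end{thebibliography}

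\end{document}
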